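\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Ap}{{\mathbb A}_{1}^{+}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A structure theorem for each spin structure]
{Equivariant analytic torsion of $K3$ surfaces with involution:
a structure theorem for each spin structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshikawa and Ma--Yoshikawa expressed a high power of the analytic torsion invariant of $K3$ surfaces with involution by a Borcherds product and the product of the even theta constants of the fixed curve. We prove a formula of this kind for each spin structure separately, even or odd, and for every deformation type with a fixed curve. The Borcherds product is the lift of an explicit modular form of level $2$, and the constant of proportionality does not depend on the spin structure. The only exception is one spin structure in each of twelve types, for which the theta factor vanishes identically.
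\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the holomorphic torsion invariant $\tau_M$ of Yoshikawa \cite{Y1}. We begin with its definition and with what is known about it.

Let $(X,\iota)$ be a $2$-elementary $K3$ surface, that is, a $K3$ surface with an anti-symplectic holomorphic involution. Its type $M$ is the invariant part of $H^2(X,\Z)$, and $\Lambda=M^\perp$ is the anti-invariant part. Let $r$ be the rank of $M$, let $2^l=|\Lambda^\vee/\Lambda|$, and put
$$
g=(22-r-l)/2,\qquad k=(r-l)/2 .
$$
There are $75$ types \cite{Nik}. For $M\cong\UU(2)\oplus\EE_8(2)$ the involution is free, and $\tau_M$ is given by the Borcherds $\Phi$-function \cite{Y1}. \emph{We exclude this type throughout.} For the other $74$ types the fixed locus $R=X^\iota$ is a smooth curve of total genus $g$ with $k+1$ components $C_i$. For an invariant Ricci-flat K\"ahler metric, the number
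$$
\tau_M(X,\iota)={\rm Vol}(X)^{\frac{14-r}{4}}\,\tau_{\Z_2}(X)(\iota)\prod_i{\rm Vol}(C_i)\,\tau(C_i)
$$
depends only on $(X,\iota)$. Here $\tau_{\Z_2}$ and $\tau$ denote equivariant and ordinary analytic torsion.

Let $\chi_g$ be the product of the even theta constants. The main theorem of \cite{Y2} is the formula
\begin{equation}\label{eq:old}
\tau_M^{-2^g(2^g+1)}={\rm const}\cdot\|\Psi_\Lambda(\cdot,F_\Lambda)\|^{2^{g-1}}\,\|\chi_g(R)\|^8
\end{equation}
for $r>10$, and for $r=10$ when the parity $\delta$ of $M$ is $1$. Here $\Psi_\Lambda(\cdot,F_\Lambda)$ is the Borcherds lift of a modular form induced from $\Gamma_0(4)$. Ma and Yoshikawa \cite{MY} extended \eqref{eq:old} to all types; when $(r,\delta)=(2,0)$ or $(10,0)$, both factors have to be modified. Their theorem is the closest earlier result to ours. In these formulas the even spin structures of $R$ enter only all together, and the odd ones do not enter. We shall give one formula for each spin structure. It has three ingredients.

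The first is a labelling of spin structures. Call $\lambda\in\Lambda^\vee$ \emph{characteristic} if $\la\lambda,y\ra\equiv y^2 \bmod\Z$ for all $y\in\Lambda^\vee$. Let $\W_\Lambda$ be the set of characteristic vectors modulo $2\Lambda^\vee$. In Sect.\,2 we construct a canonical bijection $w\mapsto\Sigma_w$ from $\W_\Lambda$ to the set of spin structures (theta characteristics) of $R$. We call $w$ \emph{special} if $w=0$ and $r\le14$. Exactly twelve of the $74$ types have a special class.

The second is a Borcherds product. Let $\eta$ be the Dedekind function, and let $\theta_{D_4}=1+24q+\cdots$ be the theta series of $D_4$. Put
\begin{equation}\label{eq:phi}
\phi_r^{+}(\tau)=-\frac{\eta(\tau)^{2r-12}}{\eta(2\tau)^{r+6}},
\qquad
\phi_r^{-}(\tau)=-\theta_{D_4}(\tau)\frac{\eta(\tau)^{2r-20}}{\eta(2\tau)^{r+2}} .
\end{equation}
We lift $\phi_r^+$ if $\Sigma_w$ is even and $\phi_r^-$ if $\Sigma_w$ is odd, using the Siegel theta function of $\Lambda$ twisted by $x\mapsto(-1)^{\la x,w\ra}$. The result is a Borcherds product $\Psi_w$. If $w$ is not special, its weight is $r-6$ or $r-22$, respectively.

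The third is a number $\vartheta(X,\Sigma)\ge0$. For even $\Sigma$ it is the Petersson norm of the theta constant $\theta_\Sigma(0)$. For odd $\Sigma$, the gradient of $\theta_\Sigma$ at $0$ determines an anticanonical section on $X/\iota$. Its divisor is a curve $E$ of arithmetic genus one; for a plane sextic, $E$ is the contact cubic. We measure the section by a theta constant of $E$, or by its residue at a node of $E$, and this gives $\vartheta(X,\Sigma)$. See Definition~\ref{def:theta}.

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $M$ there is a constant $C_M>0$ with the following property. For every $2$-elementary $K3$ surface $(X,\iota)$ of type $M$, with period $z$, and for every non-special $w\in\W_\Lambda$, even or odd,
$$
\tau_M(X,\iota)^{-2}=C_M\,\|\Psi_w(z)\|\;\vartheta(X,\Sigma_w)^8 .
$$
At a pole of $\Psi_w$ this means that $\vartheta(X,\Sigma_w)=0$. If $w$ is special, then $\vartheta(X,\Sigma_w)=0$ for all $(X,\iota)$.
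\end{theorem}

The product of these identities over the non-special even classes gives the factorizations of \cite{Y2} and \cite{MY} (cf.\ Proposition~\ref{prop:product}). For double planes, for example, the formula of \cite{MY} is the product of $524800$ of our identities, and there are $523776$ further identities for the odd spin structures. We do not evaluate $C_M$. However, $C_M$ is independent of $w$, so that for non-special $w_1,w_2$
$$
\frac{\vartheta(X,\Sigma_{w_1})^8}{\vartheta(X,\Sigma_{w_2})^8}=\frac{\|\Psi_{w_2}(z)\|}{\|\Psi_{w_1}(z)\|}
$$
with no undetermined constant. For two even classes this is a formula of Thomae type. For classes of opposite parity it is an analogue of Jacobi's derivative formula.

The theorem also identifies the vanishing theta constants.

\begin{theorem}\label{thm:eff}
An even spin structure $\Sigma$ of $R$ has a non-zero section if and only if $\Sigma\cong L|_R$ for a holomorphic line bundle $L$ on $X$ with $L\otimes\iota^*L\cong\OO_X(R)$ and $L^2\ge0$. An odd one satisfies $\vartheta(X,\Sigma)=0$ if and only if the same holds with $L^2\ge-2$.
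\end{theorem}

Some related results should be mentioned. For plane sextics, theta characteristics are known to correspond to certain sublattices of index $2$ of the transcendental lattice; see van Geemen \cite{vG} and the references there. Individual theta constants of genus $2$ are written as products of Borcherds type in \cite{KMY}. A Thomae formula of another kind, for double planes branched along six lines, is proved in \cite{MT}.

We first prove Theorem~\ref{thm:main} for $M=\Ap$ and $M=\UU(2)$ by comparing divisors, as in \cite{Y2} and \cite{MY}. A Koecher principle that allows some poles lets us avoid the divisors on which the multiplicity is hard to compute. We then pass to the other types by restriction to the discriminant locus, an idea that goes back to \cite{Y0}. The even and the odd constants are compared in one explicit family. The main theorem of \cite{MY} is not used.

The paper is arranged as follows. Sect.\,1 contains preliminaries on lattices. In Sect.\,2 we label the spin structures and study their degenerations. In Sect.\,3 we study $\vartheta$, and in Sect.\,4 we construct $\Psi_w$. Theorem~\ref{thm:main} is proved in Sect.\,5. In Sect.\,6 we deduce Theorem~\ref{thm:eff} and a formula for analytic torsion twisted by one spin structure.

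\section{Lattices}

\subsection{Characteristic vectors}
Root lattices are negative-definite, $\UU$ is the hyperbolic plane, and $\Ap=\la2\ra$. The lattices $M$ and $\Lambda$ are listed in \cite[Appendix]{FK} and \cite[Table 1]{MY}. Let $\Delta$ be the set of roots ($(-2)$-vectors) of $\Lambda$. Put $\Delta''=\Delta\cap2\Lambda^\vee$ and $\Delta'=\Delta\setminus\Delta''$.

The characteristic vectors form a coset of $\Lambda$. Hence $\W_\Lambda$ is a torsor under $\Lambda/2\Lambda^\vee$ and has $2^{2g}$ elements. We regard $w\in\W_\Lambda$ as a subset of $\Lambda^\vee$. For $x\in\Lambda$ the parity of $\la x,w\ra$ is well defined, and it is odd for $x\in\Delta''$. For a characteristic vector $\lambda$ put
$$
n(\lambda)=\frac{\lambda^2}{2}+\frac{18-r}{4}.
$$
This is an integer by \eqref{eq:RR} below. For $x\in\Lambda$ we have
\begin{equation}\label{eq:quad}
n(\lambda+x)-n(\lambda)=x^2/2+\la x,\lambda\ra ,
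\end{equation}
which is even if $x\in2\Lambda^\vee$. We call $w$ \emph{even} or \emph{odd} according to the parity of $n$ on $w$.

\begin{lemma}\label{lem:orbits}
{\rm(1)} If $\Lambda\supset\UU\oplus\UU$, then $O^+(\Lambda)$ is transitive on the non-zero classes of each parity.

{\rm(2)} If $g=0$, $M=\Ap$ or $M=\UU(2)$, there are $2^{g-1}(2^g+1)$ even classes.
\end{lemma}

\begin{proof}
(1) Write $\Lambda=\UU\oplus\Lambda_1$. Let $e,e'$ be the standard basis of $\UU$, and let $\lambda_1$ be characteristic for $\Lambda_1$. A non-zero class contains a primitive vector of $\Lambda^\vee$. By Eichler's criterion \cite[Prop.\,3.3]{GHS}, the orbit of such a vector is determined by its norm and its class modulo $\Lambda$. So it is equivalent to $e+je'+\lambda_1$ for some $j\in\Z$. These vectors represent just two classes, one of each parity.

(2) If $g=0$, then $\Lambda=(\Ap)^{\oplus2}\oplus{\mathbb A}_1^{\oplus(20-r)}$ or $\Lambda=\UU(2)^{\oplus2}$. Half the sum of the basis vectors in the first case, and $0$ in the second, is characteristic with $n=0$. If $M=\Ap$ or $\UU(2)$, then $\Lambda$ is the sum of ${\mathbb A}_1$ or $\UU(2)$ and an even unimodular lattice $\Lambda_0$ of rank $2g$. The first summand has a characteristic vector with $n=4$. By \eqref{eq:quad}, the even classes correspond to the zeros of the split quadratic form $x^2/2$ on $\Lambda_0/2\Lambda_0$.
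\end{proof}

\begin{lemma}\label{lem:rank}
Let $M=\Ap$ or $\UU(2)$, and let $w\in\W_\Lambda$. Put
$$
{\mathcal A}_w=\Delta''\cup\{\lambda\in w;\ \lambda^2<0,\ n(\lambda)\ge3\}.
$$
A negative-definite subspace $V$ spanned by elements of ${\mathcal A}_w$ has dimension at most $2$.
\end{lemma}

\begin{proof}
Let $M=\Ap$. The vectors $\lambda$ in question have norm $-5/2$ or $-1/2$, and in the latter case $2\lambda\in\Delta''$. Two non-proportional elements of $\Delta''\cap V$ would be orthogonal, and their halves would be independent in $\Lambda^\vee/\Lambda\cong\Z/2$. So $\Delta''\cap V$ spans at most a line. Suppose that $\lambda\ne\pm\lambda'$ in $w\cap V$ have norm $-5/2$. The two vectors $(\lambda\pm\lambda')/2\in\Lambda^\vee$ have negative norms with sum $-5/2$. All norms in $\Lambda^\vee$ are $0$ or $-1/2$ modulo $2$, so one of the two has norm $-1/2$. Thus $\lambda'$ lies in the span of $\lambda$ and $\Delta''\cap V$.

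Let $M=\UU(2)$. Now all norms in $\Lambda^\vee$ are integers, $\Delta''=\emptyset$, and ${\mathcal A}_w$ consists of roots. Suppose that $\lambda_1,\lambda_2,\lambda_3\in{\mathcal A}_w\cap V$ are independent. As before, the vectors $y_{ij}=(\lambda_i-\lambda_j)/2\in\Lambda^\vee$ have norm $-1$. Only one element of $\Lambda^\vee/\Lambda$ has odd norm, so $y_{13}=y_{12}+y_{23}\in\Lambda$. This is impossible, as $\Lambda$ is even.
\end{proof}

\subsection{The period domain}
Let $\Omega=\Omega_\Lambda$ be one component of
$$
\{[Z]\in{\bf P}(\Lambda\otimes{\bf C});\ \la Z,Z\ra=0,\ \la Z,\bar Z\ra>0\}.
$$
Its dimension is $20-r$, and $O^+(\Lambda)$ is the group of isometries preserving it. For $\lambda^2<0$ let $H_\lambda\subset\Omega$ be the divisor orthogonal to $\lambda$. Put ${\mathcal D}=\sum_{d\in\Delta/\pm1}H_d$ and $\Omega^o=\Omega\setminus{\mathcal D}$. An automorphic form $F$ of weight $p$ is a section of ${\mathcal L}^p$, where ${\mathcal L}$ is the tautological bundle. Viewed as a function of degree $-p$ in $Z$, it has Petersson norm $\|F\|=|F(Z)|(\la Z,\bar Z\ra/2)^{p/2}$. ``Very general'' means outside a countable union of proper analytic subsets.

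The next lemma is an elementary variant of Looijenga's Koecher principle for arrangements \cite{Loo}.

\begin{lemma}\label{lem:koecher}
In the situation of Lemma~\ref{lem:rank}, let $F$ be a meromorphic function on $\Omega$ with poles only on the $H_\lambda$, $\lambda\in{\mathcal A}_w$. If $|F|$ is invariant under a subgroup of finite index of $O^+(\Lambda)$, then $F$ is constant.
\end{lemma}

\begin{proof}
The subgroup has finite abelianization, so after taking a power we may assume that $F$ is invariant. Suppose that $F$ has a pole of order $j>0$ along $H_\lambda$. Then $\la Z,\lambda\ra^jF$ restricts to a non-zero meromorphic automorphic form of weight $-j$ on $H_\lambda$. Its poles lie on the divisors $H_\lambda\cap H_{\lambda'}$ with $\lambda'\in{\mathcal A}_w$. If it has a pole, we repeat the operation, and by Lemma~\ref{lem:rank} no pole then remains. We obtain a non-zero holomorphic automorphic form of negative weight on a domain of dimension at least $16$, which is impossible. Hence $F$ is holomorphic, and the usual Koecher principle applies.
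\end{proof}

\section{$K3$ surfaces with involution and spin structures}

\subsection{Spin structures of the fixed curve}
By \cite{Nik}, $R$ is the disjoint union of a curve of genus $g$ and $k$ rational curves, except that for $M\cong\UU\oplus\EE_8(2)$ it consists of two elliptic curves. Thus $R^2=20-2r$. The quotient $\pi\colon X\to Y=X/\iota$ is a double cover of a smooth rational surface, branched along $B\in|-2K_Y|$, and $\OO_X(R)=\pi^*K_Y^{-1}$. We identify $B$ with $R$. A holomorphic $2$-form $\omega\neq0$ identifies $\OO_X(R)|_R$ with $K_R$.

Let $x\in H^2(X,\Z)$ have projection $y\in\Lambda^\vee$. Wu's formula on $Y$ gives
$$
\la x,R\ra\equiv(\pi_*x)^2=x^2+\la x,\iota^*x\ra\equiv2y^2\mod2 .
$$
Every $y\in\Lambda^\vee$ occurs, and $H^2(X,\Z)$ is unimodular. So the integral classes $\ell$ with $\ell+\iota^*\ell=R$ are exactly the classes $\ell=R/2+\lambda$ with $\lambda$ characteristic. For them
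\begin{equation}\label{eq:RR}
n(\lambda)=\ell^2/2+2 .
\end{equation}

Let $L$ be the $C^\infty$ line bundle of class $\ell$, and choose an isomorphism $L\otimes\iota^*L\cong\OO_X(R)$. It is unique up to homotopy, because $H^1(X,\Z)=0$. Its restriction $(L|_R)^2\cong K_R$ is a spin structure of $R$. This spin structure does not change if $L$ is multiplied by a bundle of the form $N\otimes\iota^*N^{-1}$. As $(1-\iota^*)H^2(X,\Z)=2\Lambda^\vee$, it depends only on the class $w$ of $\lambda$. We denote it by $\Sigma_w$, and we regard it as a holomorphic square root of $K_R$ \cite{At2}.

\begin{proposition}\label{prop:bij}
The map $w\mapsto\Sigma_w$ is a bijection from $\W_\Lambda$ to the set of spin structures of $R$.
\end{proposition}

\begin{proof}
Let $N_x$ be the $C^\infty$ line bundle of class $x\in\Lambda$, and choose a unitary trivialization of $N_x\otimes\iota^*N_x$. Pulling it back by $\iota$ and exchanging the factors multiplies it by a function $u$ with $u\cdot\iota^*u=1$ and $u|_R=1$. Since $R\neq\emptyset$, we can write $u=e^{i\varphi}$ with $\iota^*\varphi=-\varphi$. After multiplication by $e^{i\varphi/2}$ the trivialization is symmetric. It then defines an antilinear involution of $N_x$ over $\iota$, that is, a Real structure in the sense of \cite{At1}. The fixed vectors form a real line bundle $\xi_x$ on $R$, and $\Sigma_{w+x}=\Sigma_w\otimes\xi_x$.

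Suppose that $\xi_x$ is trivial. Since $\iota$ is free off $R$, the bundle $N_x$ has an invariant section which has no zero on $R$ and is transverse to the zero section. Its zero set is a closed surface dual to $x$, on which $\iota$ acts freely. For $y\in\Lambda$, the zeros of a generic invariant section of $N_y$ on this surface occur in pairs. So $\la x,y\ra$ is even for all $y\in\Lambda$, that is, $x\in2\Lambda^\vee$. Thus the map is injective, and both sets have $2^{2g}$ elements.
\end{proof}

\begin{lemma}\label{lem:hol}
If $\lambda\in w$ is orthogonal to $\omega$, then $R/2+\lambda$ is the class of a holomorphic line bundle $L$ with $L|_R=\Sigma_w$. Moreover $h^0(L)\ge n(\lambda)$, and $H^0(L)\to H^0(\Sigma_w)$ is injective.
\end{lemma}

\begin{proof}
The first assertion follows from the Lefschetz theorem. The degree of $L$ with respect to an invariant ample class is positive. Hence $L^{-1}$ and $L(-R)=\iota^*L^{-1}$ have no sections. Now use Riemann--Roch and \eqref{eq:RR}.
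\end{proof}

Every $z\in\Omega^o$ is the period of a marked pair $(X,\iota)$, whose Kuranishi space is a neighbourhood of $z$. If $z$ is very general, then ${\rm Pic}\,X=M$. By the Torelli theorem, two marked pairs with period $z$ are then related by an isomorphism which is $\pm1$ on $\Lambda$, and which therefore preserves the labels $w$. Also, every isometry of $\Lambda$ comes from a change of marking \cite[Prop.\,11.2]{Y2}. Consequently, an invariant of triples $(X,\iota,\Sigma)$ that is continuous in families defines functions $I_w$ on $\Omega^o$ with
\begin{equation}\label{eq:equiv}
I_{\gamma w}(\gamma z)=I_w(z),\qquad\gamma\in O^+(\Lambda).
\end{equation}

Fix a symplectic basis of $H_1(R,\Z)$. Let $v_1,\dots,v_g$ be the normalized differentials and let $\varOmega$ be the period matrix. A spin structure $\Sigma$ has a characteristic $(a,b)\in\{0,\frac12\}^{2g}$, which is determined by the restrictions of $\Sigma$ to the basis cycles \cite{Joh}. Let $\theta_\Sigma(u)=\theta_{a,b}(u,\varOmega)$ be the theta function, and put
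$$
d\theta_\Sigma=\sum_j\frac{\partial\theta_\Sigma}{\partial u_j}(0)\,v_j\in H^0(R,K_R).
$$
We use the following classical facts \cite[Chap.\,I]{Fay}. If $\Sigma$ is even, then $\theta_\Sigma(0)=0$ exactly when $h^0(\Sigma)\ge2$. The even theta constants have no common zero. If $\Sigma$ is odd, then $d\theta_\Sigma=0$ when $h^0(\Sigma)\ge3$; otherwise $d\theta_\Sigma$ is the square of a generator of $H^0(\Sigma)$.

\subsection{Degenerations}\label{ss:deg}
Let $d\in\Delta$. Put $\Lambda'=\Lambda\cap d^\perp$ and $M'=(\Lambda')^\perp$, and assume that $\Lambda'$ has rank at least $3$. Objects attached to $M'$ carry a prime. We have $g'=g-1$ if $d\in\Delta'$, and $g'=g$ if $d\in\Delta''$ \cite[Lemma 11.5]{Y2}. Let $(X',\iota')$ be of type $M'$, with very general period $z_0\in H_d=\Omega_{\Lambda'}$. After changing the marking by the Weyl group of ${\rm Pic}\,X'=M'$, we may assume that $d$ is the class of a $(-2)$-curve $D$. Conversely, any $(-2)$-curve $D\subset X'$ arises in this way, with $M=M'\cap D^\perp$.

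We recall the standard smoothing; see \cite{BW}, \cite[Sect.\,2]{Y1} and \cite[Th.\,2.3]{Y2}. Contract $D$, and extend the involution to the Kuranishi family of the nodal surface. Simultaneous resolution gives a smooth marked family ${\mathcal X}\to U$ over a neighbourhood $U\subset\Omega_\Lambda$ of $z_0$, with central fibre $X'$. Contracting the deformations of $D$, which lie over $H_d$, we get a family ${\mathcal Z}\to U$ with a fibrewise involution $\iota$. It is pulled back from $U/s_d$, where $s_d$ is the reflection in $d$. The fibre over $z\notin H_d$ has type $M$ and period $z$. Near the node, ${\mathcal Z}$ is given by
$$
x_1x_2+x_3^2=s^2,
$$
where $s$ is a local equation of $H_d$. If $D\subset R'$, then $\iota(x)=-x$, and the curves $R_z$ converge smoothly to $R'\setminus D$. Otherwise $\iota(x)=(x_1,x_2,-x_3)$, and $R_z$ acquires a node, with normalization $R'$. In this second case ${\mathcal Z}/\iota\to U$ is smooth, and $Y'$ is the blow-up of its central fibre at the node of the branch curve.

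Suppose that $\la d,w\ra$ is odd. As $d$ is primitive, $w$ contains vectors $\lambda$ with $\la\lambda,d\ra=1$ and with $\la\lambda,d\ra=-1$. Their projections to $(\Lambda')^\vee$ all lie in one class $w'$ modulo $2(\Lambda')^\vee$.

We choose the symplectic basis of $R_z$ by deforming one of $R'$. If $d\in\Delta'$, we add a first pair of cycles whose $A$-cycle is the vanishing cycle.

\begin{lemma}\label{lem:deg}
{\rm(1)} The map $w\mapsto w'$ sends the classes with $\la d,w\ra$ odd onto $\W_{\Lambda'}$. It preserves the parity of $w$ and the parity of $\Sigma_w$. As $z\to z_0$, we have $\theta_{\Sigma_w}(0)\to\theta_{\Sigma_{w'}}(0)$ and $d\theta_{\Sigma_w}\to d\theta_{\Sigma_{w'}}$.

{\rm(2)} If $\la d,w\ra$ is even, then $\theta_{\Sigma_w}$ and its first derivatives at $0$ are $O(|s|^{1/4})$.
\end{lemma}

\begin{proof}
Put $c=\la R',d\ra/2=\pm1$. The classes $R$ and $R'$ agree off $D$, and $\la R,d\ra=0$. Hence $R'=R-cd$. Since $(\iota')^*=s_d\,\iota^*$, we have
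$$
\ell+(\iota')^*\ell=\ell+\iota^*\ell-\la\ell,d\ra d .
$$
Thus $\ell+(\iota')^*\ell=R'$ if and only if $\ell+\iota^*\ell=R$ and $\la\ell,d\ra=c$. So $w$ and $w'$ are represented by the same class $\ell$, every $w'\in\W_{\Lambda'}$ occurs, and the parities of $w$ and $w'$ agree by \eqref{eq:RR}.

Let ${\mathcal X}^o\subset{\mathcal X}$ be the complement of the contracted curves. It has the same $H^2$ as ${\mathcal X}$. So we can choose an isomorphism $L\otimes\iota^*L\cong\OO(({\mathcal X}^o)^\iota)$ on all of ${\mathcal X}^o$. On $X'\setminus D$ it is homotopic to the one defining $\Sigma_{w'}$, because $H^1(X'\setminus D,\Z)=0$. Therefore $\Sigma_w$ converges to $\Sigma_{w'}$ on $R'\setminus D$.

The $v_j$ extend to a frame of relative dualizing differentials \cite[Chap.\,III]{Fay}. If $d\in\Delta''$, the period matrix converges to that of $R'$, and (1) follows. Let $d\in\Delta'$. Then $\varOmega$ is holomorphic on $U$, apart from a term $(\log s^2)/2\pi i$ in the entry $\varOmega_{11}$, and the complementary block converges to the period matrix of $R'$ \cite[Cor.\,3.8]{Fay}. The monodromy around $s^2=0$ is $s_d$ on $\Lambda$, and on $R_z$ it is the Dehn twist in the vanishing cycle. The reflection fixes $w$ exactly when $\la d,w\ra$ is even. The twist fixes the characteristic $(a,b)$ exactly when $a_1=\frac12$. If $a_1=\frac12$, all terms of the theta series contain the factor $e^{\pi i\varOmega_{11}/4}=O(|s|^{1/4})$, which gives (2). If $a_1=0$, only the terms with first summation index $0$ survive in the limit, which gives (1).
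\end{proof}

We shall use three kinds of degenerations with $g'\ge1$:
\begin{itemize}
\item[(A)] a rational component of $R$ converges to a component of $R'$ disjoint from $D$;
\item[(B)] $D$ is the only rational component of $R'$;
\item[(C)] neither $R$ nor $R'$ has a rational component.
\end{itemize}
The only types without roots are $\Ap$, $\UU(2)$ and $\UU(2)\oplus\EE_8(2)$ (cf.\ \cite{Y0}). Take $D$ to be a component of $R'$ whenever possible. We see that
\begin{equation}\label{eq:reach}
\text{\emph{every $M'\neq\Ap,\UU(2)$ with $g'\ge1$ arises from some $M$ by {\rm(A), (B)} or {\rm(C)}.}}
\end{equation}
Here $M$ is not the excluded type, since all degenerations of that type have $g'=0$.

\begin{proposition}\label{prop:parity}
The class $w$ and the spin structure $\Sigma_w$ have the same parity.
\end{proposition}

\begin{proof}
The parity of $\Sigma_w$ is constant in families \cite{At2}. By \eqref{eq:equiv}, it depends only on the $O^+(\Lambda)$-orbit of $w$. There are $2^{g-1}(2^g+1)$ even spin structures. If $g=0$, $M=\Ap$ or $M=\UU(2)$, Lemma~\ref{lem:orbits} shows that the even classes form the only union of orbits of this size. The other cases follow by induction on $r$, from \eqref{eq:reach} and Lemma~\ref{lem:deg}.
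\end{proof}

\section{Anticanonical curves and the invariant $\vartheta$}

\subsection{Anticanonical curves}
Let $\alpha$ be a section of $K_Y^{-1}$ on a smooth rational surface $Y$. If $\alpha\neq0$, its divisor $E$ is connected and has arithmetic genus one. Write $\alpha=A\,\partial_x\wedge\partial_y$ locally. At a point $p$ where $A$ and $dA$ vanish, the number
$$
\mu(p)=(A_{xy}^2-A_{xx}A_{yy})(p)
$$
is independent of the coordinates. It is non-zero exactly when $p$ is a node of $E$. In that case the double residue of $1/\alpha$ at $p$ is $\pm\mu(p)^{-1/2}$.

\begin{lemma}\label{lem:cycle}
A component of $E$ of positive arithmetic genus is equal to $E$. If $E$ has a node, then $E$ is an irreducible nodal curve or a reduced cycle of smooth rational curves, and $\mu$ has the same value at all nodes.
\end{lemma}

\begin{proof}
For a component $\Gamma$ we have $h^0(\Gamma-E)=h^0(K_Y+\Gamma)=p_a(\Gamma)$. This proves the first assertion. Assume now that all components are smooth and rational, and let $\Gamma$ pass through a node. Then $\Gamma$ has multiplicity one, and $\Gamma\cdot(E-\Gamma)=2$ by adjunction. So $\Gamma$ contains exactly one other singular point of $E$, and it is a node. By the residue theorem on $\Gamma$, the values of $\mu$ at the two nodes agree. Continuing in this way we obtain a cycle, which is all of $E$ because $E$ is connected.
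\end{proof}

If $E$ is smooth, its \emph{periods} are those of ${\rm Res}_E(1/\alpha)$. We write $P$ and $P\tau$ for the periods over an oriented basis of $H_1(E,\Z)$.

\begin{lemma}\label{lem:periods}
Let $(Y_j,\alpha_j)$ converge to $(Y_0,\alpha_0)$ locally uniformly on an open set $V\subset Y_0$. Assume that $E_j$ is smooth for $j\ge1$.
\begin{itemize}
\item[(1)] Suppose that $V$ contains a punctured disc on a branch of a node $p$ of $E_0$. Then a circle around the puncture deforms to the first cycle of a basis of $H_1(E_j,\Z)$. For this basis, $(2\pi/P_j)^4\to\mu(p)^2$ and ${\rm Im}\,\tau_j\to\infty$.
\item[(2)] Suppose that $p\in V$ is a limit of points of $E_j$, and that $A_0$, $dA_0$ and $\mu$ vanish at $p$. (We allow $\alpha_0=0$.) Then the shortest non-zero period of $E_j$ tends to $\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The period over the deformed circle tends to $\pm2\pi i\,\mu(p)^{-1/2}\neq0$. So this simple closed curve is primitive in homology. The punctured disc contains annuli of arbitrarily large modulus, and they deform to $E_j$. Their moduli are lower bounds for ${\rm Im}\,\tau_j$.

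(2) We use the argument behind Yorke's estimate for periodic orbits \cite{Yor}. Suppose that non-zero periods $P_j$ stay bounded along a subsequence. The vector field $\zeta_j=A_{j,x}\partial_y-A_{j,y}\partial_x$ is tangent to $E_j$ and dual to the residue form. Hence the real flow of $P_j\zeta_j$ on $E_j$ has period $1$. The field $\zeta_0$ vanishes at $p$, and its linear part is nilpotent. After a linear change of coordinates, $P_j\zeta_j$ therefore has Lipschitz constant less than $1$ on a small ball around $p$, for large $j$. An orbit $\gamma\subset E_j$ starting close to $p$ stays in this ball up to time $1$. Then $|\gamma''|\le|\gamma'|$, whereas Wirtinger's inequality gives $\|\gamma''\|_{L^2}\ge2\pi\|\gamma'\|_{L^2}>0$. This is a contradiction.
\end{proof}

\subsection{Definition of $\vartheta$}
Let $\Sigma$ be an odd spin structure of $R$. The section $\omega^{-2}$ descends to a section $f$ of $K_Y^{-2}$ with divisor $B$. Since $H^0(K_Y)=H^1(K_Y)=0$, there is a unique $\alpha\in H^0(Y,K_Y^{-1})$ with
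$$
{\rm Res}_B(\alpha/f)=d\theta_\Sigma .
$$

Suppose that $\alpha\neq0$ and that its divisor $E$ is smooth; for short we say that $E$ is smooth. We define a line bundle $\varepsilon$ of order two on $E$.

If $E\subset B$, then $M\cong\UU\oplus\EE_8(2)$, and we put $\varepsilon=\Sigma|_E$. By Lemma~\ref{lem:cycle}, for this type $E$ is always the component of $B$ on which $\Sigma$ is even.

If $E\not\subset B$, all local intersection numbers of $E$ and $B$ are even. Write $B|_E=2Z$ and put $\varepsilon=K_Y^{-1}|_E(-Z)$. The monodromy of this flat bundle along a loop in $E\setminus B$ is that of the cover $\pi$. It is non-trivial. Indeed, $Z$ is also the divisor on $B$ of the generator of $H^0(\Sigma)$. Since $H^1(\OO_Y)=0$, a non-zero section of $\varepsilon$ would lift to a section of $K_Y^{-1}$ which vanishes on $Z$ and is independent of $\alpha$. This would give a second section of $K_B(-Z)=\Sigma$.

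In both cases $\varepsilon$ is an even spin structure of $E$. We write $\theta_\varepsilon(\tau)$ for its theta constant. It equals $\theta_{\frac12,0}(\tau)$ if $\varepsilon$ has trivial monodromy along the first basis cycle, and $\theta_{0,0}(\tau)$ or $\theta_{0,\frac12}(\tau)$ otherwise. As ${\rm Im}\,\tau\to\infty$, it tends to $0$ in the first case and to $1$ in the second.

\begin{definition}\label{def:theta}
For odd $\Sigma$ put
$$
Q=\begin{cases}
(2\pi/P)^4\,\theta_\varepsilon(\tau)^8&\text{if $E$ is smooth},\\
\mu(p)^2&\text{if $E$ has a node $p$ lying on $B$},\\
0&\text{otherwise}.
\end{cases}
$$
For any $\Sigma$ put $\vartheta(X,\Sigma)=(\det{\rm Im}\,\varOmega)^{1/4}\,\vartheta^\flat$, where
$$
\vartheta^\flat=|\theta_\Sigma(0)|\quad(\Sigma\text{ even}),
\qquad
\vartheta^\flat=\frac{|Q|^{1/4}}{(4\pi)^4}\int_X\omega\wedge\bar\omega\quad(\Sigma\text{ odd}).
$$
For $g=0$ we put $\vartheta=1$. When $\Sigma=\Sigma_w$, we write $\vartheta_w$ and $\vartheta_w^\flat$.
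\end{definition}

The number $Q$ does not depend on the basis of $H_1(E,\Z)$, nor on the node. It is homogeneous of degree $4$ in $\alpha$. By the theta transformation formula, the tensor
\begin{equation}\label{eq:T}
T=\theta_\Sigma(0)^8\,(v_1\wedge\dots\wedge v_g)^{4},\quad\text{resp.}\quad
T=Q^2\,\omega^{16}\otimes(v_1\wedge\dots\wedge v_g)^{4},
\end{equation}
depends only on $(X,\iota,\Sigma)$. Its norm is a constant multiple of $\vartheta^8$. So $\vartheta$ is well defined.

Suppose that $B$ has a rational component $\Gamma$, given locally by $x=0$. Then $\alpha$ vanishes on $\Gamma$, so that $A=x\,(c(y)+O(x))$, and $c(y)\partial_y$ is a global vector field on $\Gamma\cong{\bf P}^1$. At a zero of this field, $\mu=c'(y)^2$ is its discriminant. By Lemma~\ref{lem:cycle},
\begin{equation}\label{eq:disc}
Q={\rm disc}\,(c(y)\partial_y)^2 .
\end{equation}
In particular, $Q$ is holomorphic in families in this case.

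\subsection{Behaviour in families}

\begin{lemma}\label{lem:limit}
In the situation of Sect.\,\ref{ss:deg}, let $w$ be odd.
\begin{itemize}
\item[(1)] Let $\la d,w\ra$ be odd. Then $\vartheta^\flat_w(z)\to\vartheta^\flat_{w'}(z_0)$ in case {\rm(A)}. The same holds in case {\rm(B)} if $Q'\neq0$ and $z$ runs through points where $E_z$ is smooth. It holds in case {\rm(C)} if $E'$ is smooth, and then $E_z$ is smooth near $z_0$.
\item[(2)] Let $\la d,w\ra$ be even. Then $\vartheta_w^\flat=O(|s|^{1/4})$ at the points where $E_z$ is smooth.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega_z$ be a generator of the relative canonical sheaf; then $\int\omega_z\wedge\bar\omega_z$ is continuous. The invariant part of this sheaf has zero direct images of degrees $0$ and $1$ on $U$. By the residue sequence, $v_j={\rm Res}(\alpha_j/f)$ with $\alpha_j$ holomorphic on the smooth locus of ${\mathcal Z}/\iota\to U$. Lemma~\ref{lem:deg} now shows that in (1) $\alpha_z\to\alpha'$ away from the node, and that in (2) $\alpha_z=O(|s|^{1/4})$.

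(1) Case (A) follows from \eqref{eq:disc}.

In case (B), $E'$ is a cycle containing $\pi(D)$. Take a node on $\pi(D)$, and a punctured disc on the other branch. The cover $\pi$ is non-trivial over this punctured disc, so Lemma~\ref{lem:periods}\,(1) gives $Q_z\to Q'$.

In case (C), the elliptic curve $E'$ meets the exceptional curve of $Y'\to Y_{z_0}$ once and transversally. Thus $E_z$ is a smooth family near $z_0$, and its periods converge. If $E'\not\subset B'$, then $\varepsilon_z\to\varepsilon'$, as one sees from the monodromy of $\pi$.

There remains the case $M'\cong\UU\oplus\EE_8(2)$. Here $g=2$, and $B_{z_0}=C_1\cup C_2$ consists of two elliptic curves meeting at a point $o$, with $E_{z_0}=C_2$. As $\varepsilon_z$ is locally constant, we may compute its limit along a disc transverse to $H_d$. The form $d\theta_{\Sigma_w}$ has a double zero $p_z$, which tends to a point $p_0\in C_2$. Since $C_1$ is anticanonical, $\varepsilon_z$ tends to $\OO_{C_2}(o-p_0)$. This bundle has order two, so $p_0\neq o$. Divided by a suitable power of $s$, the form $d\theta_{\Sigma_w}$ converges on $C_2\setminus\{o\}$ to a non-zero meromorphic form, whose divisor must be $2p_0-2o$. That form is the square of a section of the limit spin structure. Hence $\varepsilon'=\Sigma_{w'}|_{C_2}=\OO(p_0-o)=\lim\varepsilon_z$.

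(2) Here $d\in\Delta'$, so ${\mathcal Z}/\iota\to U$ is smooth. We claim that $|Q_z|\le C\|\alpha_z\|^4$ near $z_0$. Otherwise, after rescaling, there would be a sequence with $\alpha_z\to0$ and $|Q_z|=1$. If $P$ is a shortest period, then ${\rm Im}\,\tau\ge\sqrt3/2$, and hence
\begin{equation}\label{eq:short}
|Q|\le C\,|P|^{-4}.
\end{equation}
This contradicts Lemma~\ref{lem:periods}\,(2).
\end{proof}

\begin{lemma}\label{lem:generic}
Let $w\neq0$ be odd and let $z$ be very general. If $R$ has no rational component, then $E$ is smooth. If $R$ has exactly one rational component, then $Q\neq0$.
\end{lemma}

\begin{proof}
In a family, each condition holds on the complement of an analytic subset. Since $\Omega^o$ is connected, one example for each $O^+(\Lambda)$-orbit of classes suffices. The type $\UU\oplus\EE_8(2)$ was treated above. For the other types we use induction on $g$.

If $g=1$, there is only one odd class. For the first assertion, let $Y$ be a Halphen surface of index $2$ whose double fibre has smooth support, and let $B$ be a smooth fibre. For the second, blow up the node of a fibre of type $I_1$ on a rational elliptic surface with a section. Let $B$ be the union of the proper transform of this fibre and a smooth fibre. The unique anticanonical curve is smooth in the first example, and it has nodes on $B$ in the second.

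Let $g\ge2$. As $k\le1$, the table of lattices shows that $\Lambda\supset\UU\oplus\UU$. By Lemma~\ref{lem:orbits} there is only one orbit. Take a root $d\in\UU$. Then $g'=g-1$, the number of rational components is unchanged, and we are in case (A) or (C). Since $\Ap$ is a summand of $\Lambda'$, no class of $\W_{\Lambda'}$ is zero. Lift an odd class $w'$ to a class $w$ with $\la d,w\ra$ odd, so that $w\neq0$, and apply Lemma~\ref{lem:limit}\,(1).
\end{proof}

\begin{proposition}\label{prop:hol}
The tensor $T$ of \eqref{eq:T} is holomorphic in families.
\end{proposition}

\begin{proof}
By \eqref{eq:disc}, we may assume that $w$ is odd and that $R$ has no rational component. Then $w\neq0$, since for these types the zero class occurs only if $r=2$ or $10$, and it is then even. By Lemma~\ref{lem:generic}, $E_z$ is smooth off a proper analytic subset of the Kuranishi space, and $Q$ is holomorphic there. By Riemann's extension theorem, it suffices to show that $Q_z\to Q_{z_1}$ when such points $z$ tend to a point $z_1$ of that subset.

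If $E_{z_1}$ has no node, or if $\alpha_{z_1}=0$, then $Q_z\to0$ by Lemma~\ref{lem:periods}\,(2) and \eqref{eq:short}. If $E_{z_1}$ has a node on $B$, apply Lemma~\ref{lem:periods}\,(1) to a branch transverse to $B$. The cover is non-trivial around the puncture, so $Q_z\to\mu(p)^2$. If $E_{z_1}$ has nodes but none of them is on $B$, the cover is trivial around the puncture, so $Q_z\to0$.
\end{proof}

\section{Borcherds products of level two}

\subsection{The theta lift}
We recall \cite[Th.\,13.3]{Bor}. Let $N$ be an even lattice of signature $(2,b)$, and let $\rho_N$ be its Weil representation. Let $F=\sum c_\gamma(j)q^j{\bf e}_\gamma$ be a weakly holomorphic modular form of type $\rho_N$ and weight $1-b/2$, with integral coefficients. For a vector $x$, let $x_+$ be its projection to the positive plane defined by $z\in\Omega_N$. With $y={\rm Im}\,\tau$, the function
$$
K_F(\tau,z)=y\sum_{x\in N^\vee}F_x(\tau)\,q^{-x^2/2}e^{-2\pi yx_+^2}
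$$
is $SL_2(\Z)$-invariant. Let $I(z,F)$ be its regularized integral, that is, the constant term at $\sigma=0$ of the integral of $K_F\,y^{-\sigma}$ over the standard fundamental domain with the hyperbolic measure. Then there is a meromorphic automorphic form $\Psi_N(\cdot,F)$ of weight $c_0(0)/2$, with divisor $\sum_{x\in N^\vee/\pm1,\,x^2<0}c_x(x^2/2)H_x$, such that off these $H_x$
\begin{equation}\label{eq:norm}
-4\log\|\Psi_N(z,F)\|=I(z,F)+c_0(0)\,(\Gamma'(1)+\log2\pi).
\end{equation}
We normalize all Borcherds products by \eqref{eq:norm}.

We need the product expansion only for $b=1$. Let $e_0\in N$ be primitive and isotropic, let $\la e_0,N\ra=m\Z$, and normalize $Z$ by $\la Z,e_0\ra=1$. Then, for some vector $\varrho$, as $z$ tends to the cusp $e_0$,
\begin{equation}\label{eq:cusp}
|\Psi_N(Z,F)|\sim|e^{2\pi i\la\varrho,Z\ra}|\prod_{j=1}^{m-1}|1-e^{2\pi ij/m}|^{c_{je_0/m}(0)/2}.
\end{equation}

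\subsection{The forms $\Psi_w$}
The functions $\phi_r^\pm$ of \eqref{eq:phi} have weight $h=(r-18)/2$, and
$$
\phi_r^+=-q^{-1}+2(r-6)+O(q),\qquad\phi_r^-=-q^{-1}+2(r-22)+O(q).
$$
Recall that $\eta(-1/\tau)=(\tau/i)^{1/2}\eta(\tau)$ and $\theta_{D_4}(-1/\tau)=\frac12(\tau/i)^2\theta_{D_4}(\tau/2)$. Hence $\phi_r^\pm(-1/\tau)=(\tau/i)^h\tilde\phi_r^\pm(\tau)$, where
$$
\tilde\phi_r^+=-2^{\frac{r+6}2}\frac{\eta(\tau)^{2r-12}}{\eta(\tau/2)^{r+6}},\qquad
\tilde\phi_r^-=-2^{\frac r2}\,\theta_{D_4}(\tau/2)\frac{\eta(\tau)^{2r-20}}{\eta(\tau/2)^{r+2}} .
$$
Define integers $m(n)$ by
\begin{equation}\label{eq:m}
-2^{1-\frac l2}\,\tilde\phi_r^\pm=\sum_{(-1)^n=\pm1}m(n)\,q^{\frac n4+\frac{r-18}{16}} .
\end{equation}
Then $m(n)=0$ for $n\le0$, and
$$
m(1)=2^{k+1},\quad m(2)=2^{k+4},\quad m(3)=2^{k+1}(r+26),\quad m(4)=2^{k+4}(r+6).
$$

We use a variant of the induction of Borcherds and Scheithauer \cite{Sch}. Let $N$ be the sublattice $2\Lambda$, so that $N^\vee=\frac12\Lambda^\vee$. For $w\in\W_\Lambda$, let $\phi=\phi_r^+$ if $w$ is even and $\phi=\phi_r^-$ if $w$ is odd. Put
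$$
G_w=\phi\sum_{\gamma\in\Lambda/N}(-1)^{\la\gamma,w\ra}{\bf e}_\gamma,\qquad
F_w=G_w+G_w|{\sf S}+G_w|{\sf ST}.
$$
Here ${\sf S},{\sf T}$ are the standard generators of $Mp_2(\Z)$, and the slash operator is that of weight $h$ and type $\rho_N$.

\begin{theorem}\label{thm:Psi}
The function $F_w$ is a modular form of type $\rho_N$ with integral coefficients. Its lift $\Psi_w=\Psi_N(\cdot,F_w)$ satisfies $\|\Psi_{\gamma w}(\gamma z)\|=\|\Psi_w(z)\|$ for $\gamma\in O^+(\Lambda)$, and
\begin{equation}\label{eq:div}
{\rm div}\,\Psi_w=-\sum_{d\in\Delta/\pm1}(-1)^{\la d,w\ra}H_d-\sum_{\lambda\in w/\pm1,\ \lambda^2<0}m(n(\lambda))\,H_\lambda .
\end{equation}
If $w$ is not special, the weight of $\Psi_w$ is $r-6$ for even $w$ and $r-22$ for odd $w$.
\end{theorem}

\begin{proof}
The function $G_w$ is fixed by ${\sf T}$ and ${\sf S}^2$. We have
$$
\rho_N({\sf S})^{-1}{\bf e}_\gamma=i^{h}\,|N^\vee/N|^{-1/2}\sum_{\gamma'} e^{2\pi i\la\gamma,\gamma'\ra}{\bf e}_{\gamma'}
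$$
and $|N^\vee/N|=2^l|\Lambda/N|^2$. Therefore
$$
G_w|{\sf S}=2^{-l/2}\,\tilde\phi\sum_{\gamma\in\frac12w/N}{\bf e}_\gamma .
$$
For $\gamma=\lambda/2$ with $\lambda\in w$, we have $\gamma^2/2=n(\lambda)/4+(r-18)/16$. By \eqref{eq:m}, $G_w|{\sf S}$ is fixed by ${\sf T}^2$. The elements ${\sf T}$, ${\sf S}^2$ and ${\sf ST}^2{\sf S}^{-1}$ generate the inverse image of $\Gamma_0(2)$, and $1,{\sf S},{\sf ST}$ represent its cosets. So $F_w$ is modular.

The $\gamma$-component of $G_w|{\sf S}+G_w|{\sf ST}$ is the part of $2^{1-l/2}\tilde\phi$ with exponents in $\gamma^2/2+\Z$. This gives the integrality and \eqref{eq:div}. These two terms contribute to $c_0(0)$ only if $0\in w$ and $n(0)\ge1$, that is, only if $w$ is special. The equivariance follows from \eqref{eq:norm}.
\end{proof}

Only $n(\lambda)\le4$ occurs in \eqref{eq:div}. In particular, $\Psi_w$ has no zero on $\Omega^o$. Note also that $K_{F_w}$ is the trace from $\Gamma_0(2)$ to $SL_2(\Z)$ of
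$$
K_w=y\,\phi(\tau)\sum_{x\in\Lambda}(-1)^{\la x,w\ra}q^{-x^2/2}e^{-2\pi yx_+^2}.
$$

The next result is a quasi-pullback formula; see \cite{Ma} for the general theory. We need it with the exact constant and in all dimensions.

\begin{proposition}\label{prop:qp}
In the situation of Sect.\,\ref{ss:deg}, let $\la d,w\ra$ be odd. Then
$$
\lim_{z\to z_0}\frac{\|\Psi_w(z)\|}{2\pi|d_+|}=
\begin{cases}\|\Psi_{w'}(z_0)\|&\text{if $w'$ is not special},\\ \infty&\text{if $w'$ is special}.\end{cases}
$$
\end{proposition}

\begin{proof}
The class $w$ meets $\Q d$ exactly when $d/2\in w$, and this is equivalent to $w'=0$. Also $n(d/2)=(18-r')/4$. So the second sum in \eqref{eq:div} contains $H_d$ exactly when $w'$ is special. This proves the second case.

Let $w'$ be non-special. At $z_0$ the reflection $s_d$ preserves $x_+$, and it multiplies $(-1)^{\la x,w\ra}$ by $(-1)^{\la x,d\ra}$. Hence the terms of $K_w$ with $\la x,d\ra$ odd cancel. The remaining $x$ form $\Lambda'\oplus\Z d$. The sum over $\Z d$ is
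$$
\sum_j(-1)^jq^{j^2}=\eta(\tau)^2/\eta(2\tau)=\phi^\pm_{r+1}/\phi_r^\pm .
$$
Thus $K_w(\tau,z_0)=K_{w'}(\tau,z_0)$, and $I(z_0,F_w)=I(z_0,F_{w'})$.

Integrate $K_{F_w}$ term by term over the region $y\ge1$. The only terms that are discontinuous at $z_0$ are those with $x=\pm d$. At $z_0$ they give the constant term of $2/\sigma$, which is $0$. Off $H_d$ they give
$$
2\int_1^\infty e^{-2\pi yd_+^2}\frac{dy}y=-2\log(2\pi d_+^2)+2\Gamma'(1)+o(1).
$$
Since $c_0(0)$ increases by $2$ from $F_w$ to $F_{w'}$, the assertion follows from \eqref{eq:norm}.
\end{proof}

The form $F_\Lambda$ in \eqref{eq:old} is induced from $\Gamma_0(4)$ by $\phi_\Lambda{\bf e}_0$, where
$$
\phi_\Lambda(\tau)=\eta(\tau)^{-8}\eta(2\tau)^8\eta(4\tau)^{-8}\Big(\sum_jq^{j^2}\Big)^{r-10}=\phi_r^+\big(\tau+\tfrac12\big).
$$

\begin{proposition}\label{prop:product}
We have $\prod_{w\ {\rm even}}\|\Psi_w\|={\rm const}\cdot\|\Psi_\Lambda(\cdot,F_\Lambda)\|^{2^{g-1}}$.
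\end{proposition}

\begin{proof}
For a lattice $L\subset\Lambda$, put $K^L=y\,\phi_\Lambda\sum_{x\in L}q^{-x^2/2}e^{-2\pi yx_+^2}$. Then $K_{F_\Lambda}$ is the trace of $K^\Lambda$ from $\Gamma_0(4)$. Poisson summation and the relation $\phi_\Lambda(-1/4\tau)=(2\tau/i)^h\phi_\Lambda(\tau)$ give
$$
K^\Lambda(-1/4\tau)=2^{2-h-l/2}K^{2\Lambda^\vee}(\tau)=2^gK^{2\Lambda^\vee}(\tau).
$$
By Proposition~\ref{prop:parity}, there are $2^g$ more even classes than odd ones. Together with \eqref{eq:quad}, this shows that $\sum_{w\ \rm even}(-1)^{x^2/2+\la x,w\ra}$ equals $2^{g-1}(1+2^g)$ for $x\in2\Lambda^\vee$, and $2^{g-1}$ for the other $x\in\Lambda$. Hence
$$
\sum_{w\ \rm even}K_w\big(\tau+\tfrac12\big)=2^{g-1}\{K^\Lambda(\tau)+K^\Lambda(-1/4\tau)\}.
$$
Integrate over $\Gamma_0(4)\backslash{\mathfrak H}$, for very general $z$. The two substitutions normalize $\Gamma_0(4)$, and they change the truncation heights at the cusps by fixed factors. At each cusp, the constant Fourier term of the integrand is $cy$ plus a rapidly decreasing function, with $c$ independent of $z$. So the substitutions change the regularized integrals only by constants. We obtain $2\sum_{w\ \rm even}I(z,F_w)=2^gI(z,F_\Lambda)+{\rm const}$.
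\end{proof}

\section{An explicit formula for $\tau_M$}

We use two results of Yoshikawa. One is \eqref{eq:old} for $r>10$ \cite[Th.\,9.1]{Y2}. The other is the following automorphy theorem (\cite{Y1}, \cite[Th.\,5.1]{Y2}). Let ${\mathcal F}$ denote the Hodge bundle $\det H^0(R,K_R)$.

\begin{theorem}\label{thm:Y}
For a sufficiently divisible $\nu>0$, there is an automorphic form $\Phi_M$ with values in ${\mathcal L}^{\nu(r-6)}\otimes{\mathcal F}^{4\nu}$ such that $\|\Phi_M\|=\tau_M^{-2\nu}$ and ${\rm div}\,\Phi_M=\nu{\mathcal D}$.
\end{theorem}

The metric of ${\mathcal F}$ has logarithmic growth. So $\|\Phi_M\|=|s|^{\nu+o(1)}$ near a very general point of $H_d$, for every root $d$.

Let $w$ be non-special, and let $T_w$ be the tensor \eqref{eq:T} for $\Sigma_w$. By Theorem~\ref{thm:Psi}, $\Psi_wT_w$ takes values in ${\mathcal L}^{r-6}\otimes{\mathcal F}^4$ for both parities of $w$. By Proposition~\ref{prop:hol},
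$$
\varphi_w=(\Psi_wT_w)^\nu/\Phi_M
$$
is a meromorphic function on $\Omega^o$. Its absolute value is a constant multiple of $(\tau_M^2\|\Psi_w\|\vartheta_w^8)^\nu$. By \eqref{eq:equiv}, $|\varphi_{\gamma w}(\gamma z)|=|\varphi_w(z)|$ for $\gamma\in O^+(\Lambda)$.

\subsection{The types $\Ap$ and $\UU(2)$}

\begin{proposition}\label{prop:base}
Let $M=\Ap$ or $\UU(2)$, and let $w\neq0$. Then $\tau_M^2\|\Psi_w\|\vartheta_w^8$ is a positive constant, which depends only on $M$ and the parity of $w$.
\end{proposition}

\begin{proof}
Here $k=0$, and $R$ is irreducible with $R^2>0$. We show that $\varphi_w$ satisfies the hypotheses of Lemma~\ref{lem:koecher}.

{\bf Step 1.} Let $d$ be a root. Near a very general point of $H_d$, the function $\vartheta_w^\flat$ is bounded, and it is $O(|s|^{1/4})$ if $\la d,w\ra$ is even. For even $w$ this is Lemma~\ref{lem:deg}. For odd $w$ it follows from Lemmas~\ref{lem:limit} and \ref{lem:generic} by continuity. Indeed, a root in $\Delta'$ gives case (C). A root in $\Delta''$ gives case (B) with $M'=\UU$, whose odd classes are non-zero.

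Thus $\varphi_w$ is meromorphic on $\Omega$. If $H_d$ is not defined by a vector of ${\mathcal A}_w$, it does not occur in the second sum of \eqref{eq:div}. The order of $\varphi_w$ along it is then at least $\nu(1+0-1)$ if $\la d,w\ra$ is odd, and at least $\nu(-1+2-1)$ if $\la d,w\ra$ is even. In both cases there is no pole.

It remains to consider the divisors $H_\lambda\not\subset{\mathcal D}$ with $\lambda\in w$ and $n(\lambda)=2$ or $1$. Along them $\Psi_w$ has a pole of order $16$ or $2$, respectively.

{\bf Step 2.} Let $n(\lambda)=2$. On $H_\lambda\cap\Omega^o$ we have $h^0(\Sigma_w)\ge2$, by Lemma~\ref{lem:hol}. The theta constant then vanishes to order at least $2$ in every family of curves (cf.\ \cite{TB}). Indeed, $\theta_\Sigma(p-p')=0$ for all $p,p'\in R$, so that $\sum\partial_i\partial_j\theta_\Sigma(0)\,v_iv_j=0$ in $H^0(K_R^2)$. By the heat equation, this quadratic differential is a non-zero multiple of the differential of $\theta_\Sigma(0)$ on the Teichm\"uller space. Hence $T_w$ vanishes to order at least $16$ along $H_\lambda$.

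{\bf Step 3.} Let $n(\lambda)=1$, so that $\lambda^2=-13/2$ or $-6$. Then $\lambda$ is primitive in $\Lambda^\vee$. At a very general point of $H_\lambda$ we therefore have ${\rm Pic}\,X\subset M^\vee\oplus\Z\lambda$. By Lemma~\ref{lem:hol}, the class $R/2+\lambda$, whose square is $-2$, contains an effective divisor $\Gamma$. Choose a component $\Gamma_1$ of class $x+j\lambda$, with $x\in M^\vee$ and $j\neq0$. Then
$$
x^2\ge-2-\lambda^2=R^2/4,\qquad0\le\la x,R\ra\le R^2/2 .
$$
The Hodge index theorem forces $x=R/2$. So $\Gamma-\Gamma_1$ is orthogonal to an invariant ample class, and $\Gamma=\Gamma_1$ is a smooth rational curve with $\iota\Gamma\neq\Gamma$.

We claim that $Q=0$ at this point. This is clear if $\alpha=0$, so let $h^0(\Sigma_w)=1$. The curve $\pi(\Gamma)$ is anticanonical, because $\Gamma+\iota\Gamma\sim R$. It cuts out on $B$ the divisor $2\,\Gamma|_R$ of $d\theta_{\Sigma_w}$. Thus $E=\pi(\Gamma)$. This curve is singular, with normalization $\Gamma$. A node of $E$ has two preimages in $X$, so it does not lie on $B$. This proves the claim. As $T_w$ contains the factor $Q^2$, it vanishes to order at least $2$ along $H_\lambda$.

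{\bf Step 4.} By Lemma~\ref{lem:koecher}, $\varphi_w$ is constant. By Lemma~\ref{lem:orbits}\,(1), $|\varphi_w|$ depends only on the parity of $w$. For odd $w$ it is non-zero by Lemma~\ref{lem:generic}. For even $w$ it is non-zero because some even theta constant is non-zero, while that of the special class vanishes by Lemma~\ref{lem:hol}.
\end{proof}

\subsection{Comparison of spin structures}
Let $\kappa>0$. We say that $M$ has \emph{property} $({\rm P}_\kappa)$ if at every very general point of $\Omega$ there is a number $V>0$ such that
$$
\|\Psi_w\|\vartheta_w^8=
\begin{cases}V&\text{for all non-special even $w$},\\ \kappa V&\text{for all non-special odd $w$},\\ 0&\text{for special $w$}.\end{cases}
$$
For $r\le10$ the last condition always holds. Indeed, Lemma~\ref{lem:hol} gives $h^0(\Sigma_0)\ge(18-r)/4\ge2$. By Proposition~\ref{prop:base}, each of $\Ap$ and $\UU(2)$ has property $({\rm P}_\kappa)$ for some $\kappa$.

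\begin{lemma}\label{lem:step}
If $M$ has property $({\rm P}_\kappa)$, and $M'$ arises from $M$ by {\rm(A), (B)} or {\rm(C)}, then $M'$ has property $({\rm P}_\kappa)$.
\end{lemma}

\begin{proof}
The factor $\det{\rm Im}\,\varOmega$ is common to all classes, so we may use $\vartheta^\flat$ in place of $\vartheta$. Lift each $w'\in\W_{\Lambda'}$ to a class $w$ with $\la d,w\ra$ odd; such a class is not special. Let $z\to z_0$ through very general points. If $w'$ is not special, then Lemmas~\ref{lem:deg}, \ref{lem:limit}, \ref{lem:generic} and Proposition~\ref{prop:qp} give
$$
\frac{\|\Psi_w(z)\|\,\vartheta_w^\flat(z)^8}{2\pi|d_+|}\longrightarrow\|\Psi_{w'}(z_0)\|\,\vartheta^\flat_{w'}(z_0)^8 .
$$
So the first two conditions pass to the limit. The limit is positive, because some even theta constant of $R'$ is non-zero, and a special even class has $r'\le10$.

Finally, let $w'$ be special with $r'=14$. Then $k'\ge4$, so we are in case (A), and $\vartheta^\flat_w(z)\to\vartheta^\flat_{w'}(z_0)$. The left-hand side above stays bounded, by comparison with an even class. But $\|\Psi_w\|/|d_+|\to\infty$ by Proposition~\ref{prop:qp}. Hence $\vartheta^\flat_{w'}(z_0)=0$.
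\end{proof}

\begin{lemma}\label{lem:kappa}
If the type with $(g,k)=(1,9)$ has property $({\rm P}_\kappa)$, then $\kappa=1$.
\end{lemma}

\begin{proof}
Put $t=x+y+1/(xy)$ and $\beta=dx\wedge dy/(xy)$. The function $t$ defines a rational elliptic surface whose fibre at $\infty$ is of type $I_9$. This fibre is the polar divisor of $\beta$, and the double residues of $\beta$ are $\pm1$. Let $Y$ be the blow-up of the nine nodes. For large real $\psi$, let $X$ be the double cover of $Y$ defined by $\sqrt{t-\psi}$, and put $\omega=\beta/\sqrt{t-\psi}$. The branch curve consists of $C=\{t=\psi\}$ and nine rational curves. So $(g,k)=(1,9)$, $r=19$, and $f=(t-\psi)\beta^{-2}$. We let $\psi\to\infty$.

Take the vanishing cycle of $C$ as the $A$-cycle. Near a node we can write $1/t=x_1x_2$. This shows that the $A$-period $P_C$ of ${\rm Res}_C(\beta/(t-\psi))$ satisfies $|P_C|\sim2\pi/\psi$. Let $w_1$ be the odd class, and let $w_2$ be the class of $\theta_{\frac12,0}$. For $w_1$ we have $\alpha=c\,\beta^{-1}$ and $Q=c^4$ with a constant $c$. By Jacobi's derivative formula,
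$$
|cP_C|=\pi\,|\theta_{0,0}\,\theta_{0,\frac12}\,\theta_{\frac12,0}| .
$$
Therefore $|Q|^{1/4}\sim\frac12\psi\,|\theta_{\frac12,0}|$.

The torus $|x|=|y|=1$ bounds in $Y$, and it lifts to two disjoint tori in $X$. The class $e$ of one of them thus lies in $\Lambda$ and is isotropic. This torus meets the sphere over the disc $\{x,y>0,\ t\le\psi\}$ transversally in one point. Hence $\Lambda=\UU\oplus\Z a$ with $a^2=2$, where $e$ belongs to a standard basis $e,e'$ of $\UU$. We have $|\la\omega,e\ra|^2\sim(2\pi)^4/\psi$. Define $u>0$ by
$$
\int_X\omega\wedge\bar\omega=2u^2\,|\la\omega,e\ra|^2 .
$$
The integral of $\beta\wedge\bar\beta$ over $\{|t|<\psi/2\}$ tends to $\infty$. So $u\to\infty$, that is, the period tends to the cusp $e$. Definition~\ref{def:theta} now gives
\begin{equation}\label{eq:ratio}
\frac{\vartheta_{w_1}}{\vartheta_{w_2}}\sim\frac1{(4\pi)^4}\cdot\frac\psi2\cdot\frac{2u^2(2\pi)^4}{\psi}=\Big(\frac u4\Big)^2 .
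\end{equation}

Apply \eqref{eq:cusp} to $N=2\Lambda$, with $e_0=2e$ and $m=4$. If $\Psi_w$ has weight $p$, then $c_{\pm e/2}(0)=0$ and $c_e(0)=(-1)^{\la e,w\ra}2p$. So, for some real $\varrho_w$,
\begin{equation}\label{eq:asym}
\|\Psi_w\|\sim(u/2)^p\,2^{(-1)^{\la e,w\ra}p}\,\exp(-\varrho_wu).
\end{equation}
The classes with $\la e,w\ra$ even are those of $a/2$ and $a/2+e$. They are even, and they are exchanged by a unipotent isometry fixing $e$. By \eqref{eq:asym} and $({\rm P}_\kappa)$, their theta constants have asymptotically equal norms. So these are $\theta_{0,0}$ and $\theta_{0,\frac12}$, and both $\la e,w_1\ra$ and $\la e,w_2\ra$ are odd. The weights of $\Psi_{w_1}$ and $\Psi_{w_2}$ are $-3$ and $13$. By \eqref{eq:ratio} and \eqref{eq:asym},
$$
\kappa\sim(u/4)^{-16}\,(u/4)^{16}\,\exp\{(\varrho_{w_2}-\varrho_{w_1})u\}.
$$
Since $\kappa$ is a positive constant, $\varrho_{w_1}=\varrho_{w_2}$ and $\kappa=1$.
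\end{proof}

\begin{proposition}\label{prop:P1}
Every $M$ has property $({\rm P}_1)$.
\end{proposition}

\begin{proof}
This is trivial for $g=0$. Starting from $\Ap$ or from $\UU(2)$, degenerations of kind (C) along roots in $\Delta'$ lead to the type with $(g,k)=(1,0)$. Starting from the type $(1,9)$, contract and smooth the rational components one at a time. This shows that the type $(1,9)$ arises from the type $(1,0)$ by degenerations of kinds (B) and (A). By Lemmas~\ref{lem:step} and \ref{lem:kappa}, $\kappa=1$ for both $\Ap$ and $\UU(2)$. The general case follows by induction on $r$, from \eqref{eq:reach} and Lemma~\ref{lem:step}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The functions $\tau_M$, $\vartheta_w$ and $\|\Psi_w\|^{-1}$ are continuous on $\Omega^o$. By Proposition~\ref{prop:P1}, it suffices to show that $\tau_M^2V$ is constant.

{\bf Case 1.} Let $r>10$. Then no even class is special. Multiplying over the even classes and using Proposition~\ref{prop:product}, we get
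$$
V^{2^{g-1}(2^g+1)}={\rm const}\cdot\|\Psi_\Lambda(\cdot,F_\Lambda)\|^{2^{g-1}}\|\chi_g(R)\|^8 .
$$
The assertion follows from \eqref{eq:old}.

{\bf Case 2.} Let $r\le10$. Then $g\ge1$, so there are at least two non-zero even classes. By Proposition~\ref{prop:P1}, the functions $\varphi_w$ for non-zero even $w$ have the same absolute value. We show that they have no poles. For each prime divisor we may choose $w$ as we like.

A rational line in $\Lambda\otimes\Q$ meets at most one non-zero class. So for a given prime divisor there is a non-zero even $w$ such that this divisor does not occur in the second sum of \eqref{eq:div}. This settles the divisors outside ${\mathcal D}$. For $H_d$ with $d\in\Delta''$, the same choice gives a class $w$ such that $\Psi_w$ has a simple zero along $H_d$.

For $d\in\Delta'$, take an even class with $\la d,w\ra$ odd; it exists by Lemma~\ref{lem:deg}. It does not meet $\Q d$, so again $\Psi_w$ has a simple zero along $H_d$. For both kinds of roots, $\vartheta_w^\flat$ is bounded by Lemma~\ref{lem:deg}. Hence $\varphi_w$ extends holomorphically across $H_d$.

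Thus $\varphi_w$ is holomorphic on $\Omega$, and it is constant by the Koecher principle. \qed

\section{Applications}

\subsection{Proof of Theorem~\ref{thm:eff}}
Let $\Sigma=\Sigma_w$. By Theorem~\ref{thm:main}, $\vartheta(X,\Sigma)=0$ if and only if $w$ is special or the period is a pole of $\Psi_w$. By \eqref{eq:div}, this means that some $\lambda\in w$ with $n(\lambda)\ge1$ is orthogonal to $\omega$; the special case is $\lambda=0$. By Proposition~\ref{prop:bij} and Lemma~\ref{lem:hol}, such vectors correspond to the line bundles $L$ with $L\otimes\iota^*L\cong\OO_X(R)$, $L|_R\cong\Sigma$ and $L^2=2n(\lambda)-4\ge-2$. If $\Sigma$ is even, then so is $n(\lambda)$, and hence $L^2\ge0$. \qed

\subsection{Analytic torsion twisted by one spin structure}
Let $\Sigma$ be a spin structure of $R$ with $h^0(\Sigma)=0$. For an invariant Ricci-flat K\"ahler metric, let $\tau(R,\Sigma)$ be the analytic torsion of $\Sigma$, and put
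$$
\tau_M(X,\iota,\Sigma)={\rm Vol}(X)^{\frac{14-r}4}\,\tau_{\Z_2}(X)(\iota)\,\tau(R,\Sigma)^{-2}.
$$
Ma and Yoshikawa \cite[Th.\,0.2]{MY} proved that the product of these numbers over all such $\Sigma$ is given by a Borcherds product, off a Heegner divisor. The same is true of each factor.

\begin{theorem}
There is a constant $C'_M>0$ such that, whenever $h^0(\Sigma_w)=0$,
$$
\tau_M(X,\iota,\Sigma_w)=C'_M\,\|\Psi_w(z)\|^{-1/2}.
$$
\end{theorem}

\begin{proof}
Let $C$ be a compact Riemann surface with a conformal metric, and let $\Sigma$ be a spin structure without sections. The spin-$\frac12$ bosonization formula (\cite{BN}; see also \cite[Sect.\,10]{MY}) states that ${\rm Vol}(C)\,\tau(C)\,\tau(C,\Sigma)^2\,\|\theta_\Sigma(0)\|^4$ depends only on the genus. Applying it to the components of $R$, we get $\tau_M(X,\iota,\Sigma_w)={\rm const}\cdot\tau_M(X,\iota)\,\vartheta_w^4$. The class $w$ is not special, because $\vartheta_w\neq0$. So Theorem~\ref{thm:main} gives the result.
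\end{proof}

\end{document}
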